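\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathbf P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Periods and the unfolding of Kronecker's function]
{Periods of modular forms on $\Gamma_0(N)$ \\ and the unfolding of Kronecker's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

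\begin{abstract}
Choie, Park and Zagier showed that for squarefree $N$ the Hecke eigenforms on $\Gamma_0(N)$,
weighted by their two-variable period polynomials, have a generating function that is a product
of two Kronecker functions. We give a shorter proof. One factor is written as a Poincar\'e series
and unfolded, and the periods then come from a single Euler product identity, valid for old and
new forms alike. Rankin--Cohen brackets and the Rankin--Zagier formula are not used.
\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}\label{Intro}

The critical values of the $L$-series of a cusp form $f$ of even weight $k$ on $\G_0(N)$ are
collected in its \emph{period polynomial}
\begin{equation}\label{rf}
 r_f(X)=\int_0^{i\infty}f(\tau)\,(X-\tau)^{k-2}\,d\tau .
\end{equation}
From the even and odd parts of $r_f$ and the Petersson norm of $f$ one forms
\begin{equation}\label{Rf}
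 R_f(X,Y)=\frac{r_f^{\ev}(X)\,r_f^{\od}(Y)+r_f^{\od}(X)\,r_f^{\ev}(Y)}{(2i)^{k-3}\,\la f,f\ra}\,.
\end{equation}
Zagier \cite{Z91} extended these definitions to Eisenstein series. He found that in level one
the products $R_f(X,Y)f(\tau)$, for all Hecke eigenforms $f$ of all weights, are generated by a
product of two values of \emph{Kronecker's function}
\[
 F_\tau(u,v)=\frac{\theta_\tau'(0)\,\theta_\tau(u+v)}{\theta_\tau(u)\,\theta_\tau(v)}\,,
\]
where $q=e^{2\pi i\tau}$ and
\[
 \theta_\tau(u)=q^{1/8}e^{u/2}\prod_{n\ge1}(1-q^n)(1-q^ne^u)(1-q^{n-1}e^{-u}).
\]
Choie, Park and Zagier proved the following generalization \cite[Theorem~1]{CPZ}. The basis
$\BB_{k,N}$ of Hecke forms, and the meaning of $R_f$ for its Eisenstein members, are recalled in
\S\ref{Hecke}.

\begin{theorem}\label{Main}
Let $N\ge1$ be squarefree, and for even $k\ge2$ put
\[
 C_{k,N}(X,Y,\tau)=\frac1{(k-2)!}\sum_{f\in\BB_{k,N}}R_f(X,Y)\,f(\tau).
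\]
Then
\begin{multline}\label{main}
 \frac{(X+Y)(NXY-1)}{NX^2Y^2T^2}+\sum_{k\ge2}C_{k,N}(X,Y,\tau)\,T^{k-2}\\
 =F_\tau(XT,YT)\,F_{N\tau}(T,-NXYT).
\end{multline}
\end{theorem}

The main task is to compute the scalar product of the right-hand side with a cuspidal Hecke
form~$f$. In \cite{Z91} and \cite{CPZ} the product is expanded into Rankin--Cohen brackets of
Eisenstein series, modified when the weight two series occurs, and a formula of Rankin \cite{R}
and Zagier \cite{Z77} for the scalar product with a bracket is quoted. For $N>1$ the brackets
that occur are not those to which this formula applies. The proof in \cite{CPZ} therefore moves
among three bases of the Eisenstein space to construct an auxiliary Eisenstein series. It then
convolves that series with $f$, treating separately the primes not dividing $N$, those at which
$f$ is new, and those at which $f$ is old. Variants of the theorem for Hilbert modular forms and
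for twisted periods appear in \cite{C} and \cite{BC}.

We replace all of these steps by two observations. First, $e^{-uv/4\pi y}F_\tau(u,v)$, where
$y=\operatorname{Im}\tau$, is a Poincar\'e series apart from its polar part, so the second
factor in \eqref{main} can be unfolded directly. The exponential in its seed cancels the one
attached to the first factor, and what is left to integrate against $f$ is the $q$-expansion of
a single Kronecker function. Secondly, all Euler factors of all the forms $f$ have the same
shape. One short calculation then identifies the integral with a product of two values of
$L(f,s)$. Besides classical facts about $L$-series, we quote only Atkin--Lehner theory,
Kronecker's $q$-expansion of $F_\tau$, and Hecke's continuation of the level one Eisenstein
series.

Several ingredients are known. The division into values at the cusps and scalar products comes
from \cite{Z91,CPZ}, and \S\ref{Eis} is a condensed form of the Eisenstein calculations made
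there. Lemma~\ref{Poinc} is a case of the expansion of Kronecker's function in
Eisenstein--Kronecker numbers \cite{W,BK}; we derive it from the Laurent expansion used in
\cite{Z91}. Unfolding is Rankin's method. It was applied to nonholomorphic Eisenstein series to
obtain products of $L$-values by Shimura \cite{S} and, in a level one setting close to ours, by
Diamantis and O'Sullivan \cite[\S2]{DO}. Our contribution is to unfold the Kronecker function
itself and to treat all Hecke forms uniformly. The second theorem of \cite{CPZ}, which rests on
the injectivity of the period maps for $N=2,3,5$, is a separate matter and is not discussed.

Section~\ref{Hecke} contains the definitions and the Euler product identity. In
Section~\ref{Kron} we write $F_\tau$ as a Poincar\'e series. Section~\ref{Eis} compares the two
sides of \eqref{main} at the cusps, and Section~\ref{Proof} carries out the unfolding and
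finishes the proof. A numerical example is given in Section~\ref{Ex}.

\section{Hecke forms on $\G_0(N)$ and their periods}\label{Hecke}

Throughout, $N$ is squarefree with $t$ prime factors, $k\ge2$ is even, $w=k-2$, and $\tau=x+iy$
lies in the upper half-plane~$\HH$. Matrices are taken in $PGL_2^+(\R)$, and $\g=\sm a&b\\c&d\esm$
acts in even weight $h$ by $g|_h\g=(\det\g)^{h/2}(c\tau+d)^{-h}g(\g\tau)$. We write $\G_1$ for the
full modular group, $\G_\infty$ for its subgroup of translations, and
\[
 \la g,f\ra=\int_{\G_0(N)\backslash\HH}g\,\bar f\,y^{w}\,dx\,dy .
\]

For $M\mid N$ let $V_M=\sm M&0\\0&1\esm$, and let $W_M$ be any matrix of determinant $M$ in
$\sm M\Z&\Z\\N\Z&M\Z\esm$. The $W_M$ normalize $\G_0(N)$. Modulo $\G_0(N)$ they form a group of
order $2^t$, with $W_dW_M=W_{d\star M}$ for $d\star M=dM/(d,M)^2$, and this group permutes the
cusps simply transitively. Its characters are the multiplicative functions $\e$ from the divisors
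of $N$ to $\{\pm1\}$. Since $W_MV_M^{-1}\in\G_1$, we have
\begin{equation}\label{VW}
 \G_1V_dW_M=\G_1V_{d\star M}\qquad(d,\,M\mid N).
\end{equation}

Let $G_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n$, with $B_k$ the Bernoulli number. The
set $\BB_{k,N}$ consists of the forms
\begin{equation}\label{basis}
 f=\sum_{d\mid N_2}\e(d)\,f_1|_kV_d=\sum_{n\ge0}a_n(f)\,q^n .
\end{equation}
Here $N=N_1N_2$, $\e$ is a character, and $f_1$ is either a normalized cuspidal newform of level
$N_1$ with Atkin--Lehner eigenvalues $\e(p)$ for $p\mid N_1$, or the series $G_k$, with $N_1=1$.
The case $f_1=G_2$, $\e=1$ is excluded. By Atkin--Lehner theory \cite{AL}, these forms are a basis
of $M_k(\G_0(N))$, have real coefficients, and satisfy $f|_kW_M=\e(M)f$. Each cuspidal one is
orthogonal to all the others.

With $L(f,s)=\sum_{n\ge1}a_n(f)n^{-s}$, the period polynomial and the norm are
\begin{align}
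 r_f(X)&=\frac{a_0(f)}{k-1}\Bigl(X^{k-1}+\frac{\e(N)}{N^{k/2}X}\Bigr)
   -\sum_{\mu=0}^{w}\frac{w!}{\mu!}\,\frac{L(f,k-1-\mu)}{(2\pi i)^{k-1-\mu}}\,X^\mu,\label{rL}\\
 \la f,f\ra&=\frac\pi3\,\frac{(k-1)!}{(4\pi)^k}\,\prod_{p\mid N}(p+1)\cdot
   \Res_{s=k}\,\sum_{n\ge1}\frac{a_n(f)^2}{n^s}\,.\label{norm}
\end{align}
For cusp forms these are the classical evaluations of \eqref{rf} and of the Petersson integral.
For Eisenstein series they are the definitions of \cite{Z91,CPZ}, written in terms of $L$-series.
(For some Eisenstein series of weight two they make \eqref{Rf} read $0/0$. We then follow
\cite{CPZ} and take the value given by \eqref{claim} below.) The functional equation of $L(f,s)$
says that
\begin{equation}\label{FE}
 r_f(X)=-\e(N)\,N^{w/2}X^w\,r_f\bigl(-1/(NX)\bigr).
\end{equation}

The following identity, which for $N=1$ is Hecke's multiplicativity relation, is all that we need
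to know about the Fourier coefficients of cusp forms.

\begin{lemma}\label{Euler}
Let $f\in\BB_{k,N}$ be a cusp form with character $\e$. For $\re s_1$ and $\re s_2$ large,
\[
 \sum_{M\mid N}\e(M)\,M^{k/2-s_1-s_2}\sum_{m,n\ge1}\frac{a_{Mmn}(f)}{m^{s_1}n^{s_2}}
 =\frac{L(f,s_1)\,L(f,s_2)}{\zeta(s_1+s_2-k+1)}\,.
\]
\end{lemma}

\begin{proof}
The coefficients $a_n=a_n(f)$ are multiplicative, so both sides are Euler products. Fix a prime
$p$, and put $\eta=\e(p)p^{k/2}$ if $p\mid N$ and $\eta=0$ otherwise. Then, for some $\lambda$,
\[
 A(z):=\sum_{n\ge0}a_{p^n}z^n=\frac{1+\eta z}{H(z)},\qquad H(z)=1-\lambda z+p^{k-1}z^2 .
\]
For $p\nmid N_1$ this follows from \eqref{basis}, with $\lambda=a_p(f_1)$. For $p\mid N_1$ we have
$A(z)=(1+\eta z/p)^{-1}$ by \cite[Theorem~3]{AL}, and we take $H(z)=(1+\eta z)(1+\eta z/p)$.
With $z_1=p^{-s_1}$ and $z_2=p^{-s_2}$, the $p$-factor of the left-hand side is
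\begin{align*}
 \sum_{m,n\ge0}\bigl(a_{p^{m+n}}+\eta z_1z_2\,a_{p^{m+n+1}}\bigr)z_1^mz_2^n
 &=\frac{z_1(1+\eta z_2)A(z_1)-z_2(1+\eta z_1)A(z_2)}{z_1-z_2}\\
 &=A(z_1)A(z_2)\,\frac{z_1H(z_2)-z_2H(z_1)}{z_1-z_2}\,.
\end{align*}
The last quotient equals $1-p^{k-1}z_1z_2$.
\end{proof}

\section{Kronecker's function as a Poincar\'e series}\label{Kron}

Put $\kappa(u)=\frac12\coth\frac u2=\sum_{l\ge0}\frac{B_l}{l!}u^{l-1}$; here and below, $l$ is
always even. Kronecker's expansion (see \cite[Ch.~VIII]{W} or \cite[\S3]{Z91}) states that for
small $u$ and~$v$
\begin{equation}\label{qexp}
 F_\tau(u,v)=\kappa(u)+\kappa(v)-2\sum_{m,n\ge1}\sinh(mu+nv)\,q^{mn}.
\end{equation}
In particular $F_\tau$ is symmetric and odd in $(u,v)$. For even $h\ge2$ let
\[
 E_h(\tau,s)=\sum_{\g\in\G_\infty\backslash\G_1}y^s|_h\g\qquad(h+2\re s>2).
\]
We use the following standard facts, which go back to Hecke (see \cite[\S7.2]{Mi}). The series
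continues holomorphically in $s$ to the half-plane $h+2\re s>1$. There it is smooth in $(\tau,s)$
and of polynomial growth as $y\to\infty$, locally uniformly in~$s$. Finally,
\begin{equation}\label{Hk}
 -2G_h(\tau)=\frac{B_h}h\,E_h(\tau,0)+\frac{\delta_{h,2}}{4\pi y}\,.
\end{equation}

Define $\widehat F_\tau$ and its Laurent coefficients $\phi_{a,b}$ by
\[
 \widehat F_\tau(u,v)=e^{-uv/4\pi y}\,F_\tau(u,v)=\sum_{a,b}\phi_{a,b}(\tau)\,u^av^b .
\]

\begin{lemma}\label{Poinc}
We have
\[
 \widehat F_\tau(u,v)=\frac1u+\frac1v+\sum_{l\ge2}\frac{B_l}{l!}\,(u^{l-1}+v^{l-1})
 \sum_{j\ge0}\frac{(-uv/4\pi)^j}{j!}\,E_{l+2j}(\tau,-j).
\]
In particular, $\phi_{a,b}$ transforms with weight $a+b+1$ under $\G_1$.
\end{lemma}

In other words, $\widehat F_\tau-\frac1u-\frac1v$ is the Poincar\'e series with seed
$e^{-uv/4\pi y}\bigl(\kappa(u)+\kappa(v)-\frac1u-\frac1v\bigr)$.

\begin{proof}
Let $D=\frac1{2\pi i}\frac\partial{\partial\tau}$. Expanding \eqref{qexp} in powers of $u$ and $v$
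gives
\begin{equation}\label{Laur}
 F_\tau(u,v)=\frac1u+\frac1v+\sum_{l\ge2}(u^{l-1}+v^{l-1})\sum_{j\ge0}
 \frac{D^j(-2G_l)}{j!\,(j+l-1)!}\,(uv)^j .
\end{equation}
The operator $D^j$ multiplies the term $(c\tau+d)^{-l}|c\tau+d|^{-2s}$ of $y^{-s}E_l(\tau,s)$ by
$(l+s)_j\bigl(\frac{-c}{2\pi i(c\tau+d)}\bigr)^j$, where $(\,\cdot\,)_j$ is the rising factorial.
Also $\frac1{4\pi y}+\frac c{2\pi i(c\tau+d)}=\frac1{4\pi}\,y^{-1}|_2\g$. Hence, for $\re s>0$ and
as power series in~$z$,
\begin{align*}
 e^{-z/4\pi y}\sum_{j\ge0}\frac{y^sD^j\bigl(y^{-s}E_l(\tau,s)\bigr)}{j!\,(l+s)_j}\,z^j
 &=\sum_{\g\in\G_\infty\backslash\G_1}(y^s|_l\g)\,\exp\Bigl(-\frac z{4\pi}\,y^{-1}|_2\g\Bigr)\\
 &=\sum_{j\ge0}\frac{(-z/4\pi)^j}{j!}\,E_{l+2j}(\tau,s-j).
\end{align*}
The outer terms remain equal at $s=0$. Now insert \eqref{Hk} into \eqref{Laur}. By this identity
with $z=uv$, the first term of \eqref{Hk} yields the double sum in the lemma. Since
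$D^j(1/4\pi y)=j!/(4\pi y)^{j+1}$, the second term contributes
$(\frac1u+\frac1v)(e^{uv/4\pi y}-1)$ to $F_\tau$. Together with the polar part of \eqref{Laur},
this contributes $\frac1u+\frac1v$ to $\widehat F_\tau$.
\end{proof}

Denote the right-hand side of \eqref{main} by $\PP=\sum_{k\ge0}P_k(X,Y,\tau)\,T^{k-2}$. Only even
$k$ occur, each $P_k$ is a symmetric Laurent polynomial in $X,Y$ whose monomials have odd total
degree, and $P_0T^{-2}$ is the first term of \eqref{main}. We must show that $P_k=C_{k,N}$ for
$k\ge2$.

The two exponential factors cancel in the product, so
\begin{equation}\label{Phat}
 \PP=\widehat F_\tau(XT,YT)\,\widehat F_{N\tau}(T,-NXYT).
\end{equation}
Thus $P_k$ is a combination of products $\phi_{a,b}(\tau)\phi_{a',b'}(N\tau)$ of total weight~$k$.
By \eqref{VW}, the operator $|_kW_M$ sends such a product to
$M^{(a+b-a'-b')/2}\phi_{a,b}(M\tau)\phi_{a',b'}(N\tau/M)$. The exponentials cancel once more, and
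\begin{equation}\label{PW}
 \sum_{k\ge0}(P_k|_kW_M)\,T^{k-2}
 =F_{M\tau}\bigl(\sqrt MXT,\sqrt MYT\bigr)\,
  F_{N\tau/M}\Bigl(\frac T{\sqrt M},-\frac{NXYT}{\sqrt M}\Bigr).
\end{equation}
Since $W_1$ can be any element of $\G_0(N)$, and the right-hand side is a power series in $q$ for
every $M$, the coefficients of $P_k$ belong to $M_k(\G_0(N))$.

\section{Eisenstein series and the values at the cusps}\label{Eis}

\begin{proposition}\label{Cusps}
For all $k\ge2$ and $M\mid N$, the forms $P_k|_kW_M$ and $C_{k,N}|_kW_M$ have the same constant
term.
\end{proposition}

\begin{proof}
Both are symmetric and odd in $(X,Y)$, so it is enough to compare the parts that are even in~$X$.
Let $Q(Y)$ be the coefficient of $T^w$ in $\kappa(YT)\kappa(T)$, and put $Q_d(Y)=d^{-w/2}Q(dY)$.
By \eqref{PW} and \eqref{qexp}, the part in question for $P_k|_kW_M$ is the coefficient of $T^w$ in
\[
 \kappa(\sqrt MYT)\,\kappa(T/\sqrt M)-\kappa(\sqrt MXT)\,\kappa(NXYT/\sqrt M),
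\]
which is $Q_M(Y)-N^{w/2}X^wQ_{N/M}(Y)$. In $C_{k,N}$ only the Eisenstein series contribute. We
claim that the one with character $\e$ satisfies
\begin{equation}\label{claim}
 \frac{r_f^{\ev}(X)\,r_f^{\od}(Y)}{(2i)^{k-3}\,w!\,\la f,f\ra}\;a_0(f)
 =2^{-t}\bigl(1-\e(N)N^{w/2}X^w\bigr)\sum_{d\mid N}\e(d)\,Q_d(Y).
\end{equation}
Multiplying by $\e(M)$ and summing over all $\e$ then gives $Q_M-N^{w/2}X^wQ_{N/M}$, as required.
The excluded case $k=2$, $\e=1$ does no harm, because there the right-hand side is zero.

To prove \eqref{claim} we start from
\begin{align*}
 L(f,s)&=\zeta(s)\zeta(s-k+1)\prod_{p\mid N}\bigl(1+\e(p)p^{k/2-s}\bigr),\\
 a_0(f)&=-\frac{B_k}{2k}\prod_{p\mid N}\bigl(1+\e(p)p^{k/2}\bigr).
\end{align*}
Inserting Euler's values $\zeta(l)=-(2\pi i)^lB_l/(2\,l!)$ and $\zeta(1-l)=-B_l/l$ into \eqref{rL}
gives $r_f^{\od}=-\frac{w!}2\sum_{d\mid N}\e(d)Q_d$. Next, Ramanujan's identity for
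$\sum\sigma_{k-1}(n)^2n^{-s}$ gives
\begin{gather*}
 \sum_{n\ge1}\frac{a_n(f)^2}{n^s}
 =\frac{\zeta(s)\,\zeta(s-k+1)^2\,\zeta(s-2k+2)}{\zeta(2s-2k+2)}\prod_{p\mid N}h_p(s),\\
 h_p(s)=1+p^{k-s}+\frac{2\e(p)\,p^{k/2}(1+p^{k-1})}{p^s+p^{k-1}}\,.
\end{gather*}
Indeed, for $p\mid N$ we have $a_{p^n}(f)=c_n+\e(p)p^{k/2}c_{n-1}$ with $c_n=\sigma_{k-1}(p^n)$ and
$c_{-1}=0$, and the recursion $c_n=(1+p^{k-1})c_{n-1}-p^{k-1}c_{n-2}$ shows that
$(1+p^{k-1}z)\sum c_nc_{n-1}z^n=(1+p^{k-1})z\sum c_n^2z^n$. Note that
\[
 (p+1)\,h_p(k)=2\bigl(1+\e(p)p^{k/2}\bigr)\bigl(1+\e(p)p^{1-k/2}\bigr).
\]

Suppose that $k\ge4$. The trivial zeros of $\zeta$ leave only the terms $1$ and $X^w$ in
$r_f^{\ev}$, and these are related by \eqref{FE}. The residue in \eqref{norm} is
$\zeta(k)\zeta'(-w)\zeta(2)^{-1}\prod h_p(k)$, where $\zeta'(-w)=w!\,\zeta(k-1)/(2(2\pi i)^w)$.
Therefore
\begin{equation}\label{evnorm}
\begin{aligned}
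 r_f^{\ev}(X)&=-\frac{w!\,L(f,k-1)}{(2\pi i)^{k-1}}\bigl(1-\e(N)N^{w/2}X^w\bigr),\\
 \la f,f\ra&=\frac{2^{t+1}\,w!}{(4\pi)^{k-1}}\,a_0(f)\,L(f,k-1).
\end{aligned}
\end{equation}
Now \eqref{claim} follows, because
\begin{equation}\label{const}
 (4\pi)^{k-1}=4\,(2i)^{k-3}(2\pi i)^{k-1}.
\end{equation}

Suppose that $k=2$, so that $h_p(2)=2+2\e(p)$. If $\e(p)=-1$ for exactly one prime $p$, then
$h_p'(2)=\frac{p-1}{p+1}\log p$ and $L(f,1)=-2^{t-2}\log p$. Both formulas \eqref{evnorm} then hold
with their right-hand sides halved, and \eqref{claim} follows again. If $\e(p)=-1$ for two or more
primes, then $r_f^{\ev}$ and $\la f,f\ra$ both vanish. This is the case mentioned in
\S\ref{Hecke}, in which \eqref{claim} defines $R_f$. It is the value that \cite[\S3]{CPZ} obtains
by cancelling the common factor.
\end{proof}

\section{Proof of Theorem 1}\label{Proof}

From now on $f\in\BB_{k,N}$ is a cusp form with character $\e$.

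\begin{proposition}\label{Scalar}
We have
\[
 \la P_k(X,Y,\cdot\,),f\ra
 =\frac{r_f^{\ev}(X)\,r_f^{\od}(Y)+r_f^{\od}(X)\,r_f^{\ev}(Y)}{(2i)^{k-3}\,w!}\,.
\]
\end{proposition}

This implies the theorem. The difference $P_k-C_{k,N}$ is a cusp form by Proposition~\ref{Cusps}.
By Proposition~\ref{Scalar} and the orthogonality of $\BB_{k,N}$ it is orthogonal to every cusp
form, so it is zero. To prove Proposition~\ref{Scalar} we use Rankin's unfolding in the following
form.

\begin{lemma}\label{Unfold}
Let $g$ be a smooth function of weight $k-h$ on $\G_1$ with polynomial growth. For $\re s$ large,
\[
 \la g(\tau)E_h(N\tau,s),f\ra=N^s\sum_{M\mid N}\e(M)\,M^{k/2-h-s}
 \int_0^\infty\!\!\int_0^1g(M\tau)\,\overline{f(\tau)}\,y^{w+s}\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $M$ run over the divisors of $N$ and $\g$ over $\G_\infty\backslash\G_0(N)$. The matrices
$V_{N/M}\g W_MV_N^{-1}$ lie in $\G_1$ by \eqref{VW}. Their inverses send $\infty$ exactly once to
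each point of $\mathbb P^1(\Q)$, because the $W_M$ permute the cusps simply transitively. So they
represent $\G_\infty\backslash\G_1$, and
\[
 N^{h/2}E_h(N\tau,s)=\sum_{M\mid N}(N/M)^{h/2+s}\sum_\g y^s|_h\g W_M .
\]
In the $M$th term, apply the involution $W_M$ to both arguments of the scalar product. This turns
$g$ into $M^{(k-h)/2}g(M\tau)$ and $f$ into $\e(M)f$. Then unfold the sum over~$\g$. Everything
converges absolutely, since $|gf|\,y^{k-h/2}$ is bounded on~$\HH$.
\end{proof}

Taking $g=1$ and continuing in $s$, we recover the fact that $E_k(\cdot,s)|_kW_N$, and hence
$E_k(\cdot,s)$, is orthogonal to~$f$.

\begin{proof}[Proof of Proposition~\ref{Scalar}]
Both sides are unchanged by the substitution
\[
 \Phi(X,Y)\longmapsto(NXY)^w\,\Phi\bigl(-1/(NX),-1/(NY)\bigr).
\]
On the right this follows from \eqref{FE}. On the left it holds because $F_\tau$ is symmetric and
odd, so that $\PP$ is invariant under $(X,Y,T)\mapsto(-\frac1{NX},-\frac1{NY},NXYT)$. It therefore
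suffices to compare the coefficients of $X^\mu Y^\nu$ with $\mu+\nu$ odd and less than~$w$. Put
$l=k-1-\mu-\nu$, an even number $\ge2$. By \eqref{Phat}, the coefficient of $X^\mu Y^\nu$ in $P_k$
is the finite sum
\[
 b(\tau)=\sum_{j\ge-1}(-N)^j\,\phi_{\mu-j,\nu-j}(\tau)\,\phi_{j+l-1,j}(N\tau).
\]
By Lemma~\ref{Poinc}, the term $j=-1$ is a constant multiple of some $E_k(\tau,s)$, and so is
orthogonal to~$f$. By the same lemma, the other terms add up to $\frac{B_l}{l!}\,b_0$, where
\[
 b_s(\tau)=\sum_{j\ge0}\frac{N^j}{j!\,(4\pi)^j}\,\phi_{\mu-j,\nu-j}(\tau)\,E_{l+2j}(N\tau,s-j).
\]
Since $f$ decays exponentially at the cusps, $\la b_s,f\ra$ is holomorphic for $\re s>-\frac12$.
For $\re s$ large, Lemma~\ref{Unfold} shows that it equals
\[
 N^s\sum_{M\mid N}\e(M)\,M^{k/2-l-s}\int_0^\infty\!\!\int_0^1
 \Biggl[\,\sum_{j\ge0}\frac{\phi_{\mu-j,\nu-j}(M\tau)}{j!\,(4\pi My)^j}\Biggr]
 \overline{f(\tau)}\,y^{w+s}\,dx\,dy .
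\]
The bracket is the coefficient of $u^\mu v^\nu$ in
$e^{uv/4\pi My}\widehat F_{M\tau}(u,v)=F_{M\tau}(u,v)$. If $\mu$ or $\nu$ is negative it is
constant, and both sides of the proposition have coefficient zero. Otherwise, by \eqref{qexp}, it
is a constant plus
\[
 -\frac2{\mu!\,\nu!}\sum_{m,n\ge1}m^\mu n^\nu q^{Mmn}.
\]
Integrating term by term produces the left-hand side of Lemma~\ref{Euler} with $s_1=k-1-\mu+s$ and
$s_2=k-1-\nu+s$, for which $s_1+s_2=k-1+l+2s$. Hence
\[
 \la b_s,f\ra=-\frac{2N^s\,\Gamma(k-1+s)}{\mu!\,\nu!\,(4\pi)^{k-1+s}}\cdot
 \frac{L(f,s_1)\,L(f,s_2)}{\zeta(l+2s)}\,.
\]
We continue to $s=0$ and multiply by $B_l/l!=-2\zeta(l)/(2\pi i)^l$. This gives
\[
 \la b,f\ra=\frac{4\,w!}{(4\pi)^{k-1}(2\pi i)^l}\cdot
 \frac{L(f,k-1-\mu)\,L(f,k-1-\nu)}{\mu!\,\nu!}\,.
\]
By \eqref{rL} and \eqref{const}, this is the coefficient of $X^\mu Y^\nu$ in
$r_f(X)r_f(Y)/((2i)^{k-3}w!)$.
\end{proof}

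The proof of Theorem~\ref{Main} is complete. Averaging \eqref{PW} against $\e(M)$ also gives the
formula of \cite[Theorem~3]{CPZ} for the Atkin--Lehner components of the generating function.

\section{A numerical example}\label{Ex}

As a check on signs and normalizations, take $N=2$, $k=8$ and the monomial $X^2Y$, to which the
Eisenstein series do not contribute. By \eqref{Laur}, its coefficient in $6!\,P_8$ is
\begin{multline*}
 240\,(DG_2)(\tau)\,G_4(2\tau)-240\,G_2(\tau)\,(DG_4)(2\tau)-24\,(D^2G_4)(2\tau)\\
 =q-8q^2+12q^3+64q^4+\cdots.
\end{multline*}
This is the newform $f$ spanning $S_8(\G_0(2))$. So $X^2Y$ has coefficient $1$ in $R_f(X,Y)$, in
agreement with the table in \cite[\S6]{CPZ}.

\end{document}
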